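\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thmmain}}
\newtheorem*{introsingle}{Corollary~\ref{corsingle}}
\newtheorem*{introentail}{Theorem~\ref{thmentail}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
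\newcommand{\cT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\Cell}{\mathrm{Cell}}

\title{$(\infty,n)$-Categorical axiomatizations of smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stenzel showed that an $\infty$-category indexed over a left exact base comes from an internal
$\infty$-category exactly if it satisfies two comprehension schemes, global smallness and local smallness.
We determine all classes of comprehension schemes with this property, for indexed $(\infty,n)$-categories
and every $0\leq n\leq\infty$. The answer consists of a finiteness condition, a density condition, and one
coprimality condition on Euler characteristics in each dimension. In particular, for finite $n$ a single
scheme suffices: an indexed $(\infty,n)$-category is small if and only if its presheaf of $n$-cells is
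representable. The proof combines a completeness theorem for entailment between schemes with a Wall
finiteness obstruction. It also classifies the dense sets of finite schemes in terms of Grothendieck groups.
\end{abstract}

\section{Introduction}

\subsection*{Smallness as comprehension}

A category indexed over a base $\cC$ is small if it arises from a category internal to $\cC$.
B\'enabou \cite{benabou} treated conditions of this kind as definability properties, and Johnstone
\cite[Section B1.3]{elephant} arranged many such properties into a family of comprehension schemes, one for
each functor $G\colon I\to J$. Stenzel \cite{stenzel} carried this theory over to $\infty$-categories.
There, an indexed $\infty$-category $\cE$ has $G$-comprehension if restriction along $G$ is a representable
map from the presheaf of $J$-shaped diagrams in $\cE$ to the presheaf of $I$-shaped diagrams. The schemes of
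$\emptyset\to\Delta^0$ and $\partial\Delta^1\to\Delta^1$ are called global smallness and local smallness.
By \cite[Theorem 5.15]{stenzel}, over a base with finite limits the two together are equivalent to smallness.

Let us say that a class $S$ of functors \emph{axiomatizes smallness} over a given class of bases if the small
indexed $\infty$-categories over these bases are exactly those with $G$-comprehension for all $G\in S$.
A few further axiomatizations are found in \cite[Corollaries 3.32 and 5.26]{stenzel}. Among them are the pair
$\emptyset\to\Delta^0$, $\emptyset\to\Delta^1$, the class of finite extensions of simplicial sets and, over
complete bases, the class of all functors. Small indexed $\infty$-categories are also studied in
\cite{rasekh} and in the sequel \cite{stenzel2}, but we know of no work which decides whether a given class
of schemes axiomatizes them. In this paper we find all classes that do.

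The difficulty is that a left exact $\infty$-category, unlike a left exact 1-category, need not be idempotent
complete. For instance, let $Q_r$ be the quiver with two vertices and $r\geq 1$ parallel edges. Both
$\Delta^0$ and $\Delta^1$ are retracts of $Q_r$, so each single scheme $\emptyset\to Q_r$ axiomatizes
smallness over idempotent complete left exact bases. Over all left exact bases it does so only for $r=1$.
Yet the schemes $\emptyset\to Q_2$ and $\emptyset\to Q_3$ together do axiomatize smallness.

\subsection*{Outline of the paper and main results}

We work with indexed $(\infty,n)$-categories for any $0\leq n\leq\infty$. Let $\cK$ be the $\infty$-category
of small $(\infty,n)$-categories, and let $c_k$ be the free $k$-cell, so that $c_0=\Delta^0$ and
$c_1=\Delta^1$. A functor $G\colon I\to J$ is \emph{relatively finite} if $J$ is built under $I$ from cells
by finite colimits. In Section~\ref{secpre} we attach to such a $G$ and each $\varphi\colon J\to c_k$ an
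Euler characteristic $\chi_k(G,\varphi)\in\ZZ$. For $k=0$ it is the Euler characteristic of the pair of
classifying spaces. For $n=k=1$ it is a signed count of the simplices of $J\setminus I$ which $\varphi$ maps
onto $\Delta^1$. We write $d_k(S)$ for the greatest common divisor of all $\chi_k(G,\varphi)$ with $G\in S$.
We call $S$ \emph{dense} if for every $k\leq n$ there are $G\colon I\to J$ in $S$ and
$\varphi\colon J\to c_k$ such that $\varphi$ has a section and $\varphi G$ has none.

\begin{intromain}
A class $S$ of functors between small $(\infty,n)$-categories axiomatizes smallness
\begin{enumerate}
\item over left exact bases if and only if its members are relatively finite, it is dense, and $d_k(S)=1$
for all $k\leq n$;
\item over idempotent complete left exact bases if and only if each member $I\to J$ is compact in
$\cK_{I/}$ and it is dense;
\item over bases with $\kappa$-small limits, for $\kappa$ uncountable and regular, if and only if each
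member $I\to J$ is $\kappa$-compact in $\cK_{I/}$ and it is dense;
\item over complete bases if and only if it is dense.
\end{enumerate}
\end{intromain}

Stenzel's theorem is the instance $n=1$, $S=\{\emptyset\to\Delta^0,\partial\Delta^1\to\Delta^1\}$ of Part 1.
Another instance reduces its two axioms to one.

\begin{introsingle}
Let $n$ be finite. An $(\infty,n)$-category indexed over a left exact base is small if and only if its
presheaf of $n$-cells is representable. For $n=\infty$, no finite set of schemes axiomatizes smallness over
left exact bases.
\end{introsingle}

The proof has three steps. In Section~\ref{seccomplete} we show that a class of schemes entails another scheme
only if the latter can be built from it by colimits and cell attachments (Theorem~\ref{thmcomplete}). In
Section~\ref{secwall} we give an obstruction to removing retracts from such a construction. In
Section~\ref{secdense} we combine the two. Let $\cF\subset\cK$ consist of the finite objects. A functor
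$G\colon I\to J$ in $\cF$ has a class $w(G)=[J]-[I]$ in the Grothendieck group $A(J)=K_0(\cF_{/J})$, and a
class $S$ of relatively finite functors generates a subfunctor $H_S\subseteq A$.

\begin{introentail}
Let $S$ be a dense class of relatively finite functors and let $G\colon I\to J$ be a functor in $\cF$. Then
$S$ entails $G$ over left exact bases if and only if $w(G)\in H_S(J)$.
\end{introentail}

It follows that the dense sets of functors in $\cF$, up to mutual entailment, correspond bijectively to the
subfunctors of $A$ (Corollary~\ref{corclass}). Section~\ref{secsmall} deduces Theorem~\ref{thmmain}.
Section~\ref{secone} makes it explicit for $n=1$, where it yields a decision procedure for finite sets of
finite schemes. Section~\ref{secbases} shows that finite limits cannot be dispensed with: for $n\geq1$ no
finite set of schemes axiomatizes smallness over bases with finite products.

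The obstruction of Section~\ref{secwall} is a version of Lurie's generalization of Wall's finiteness
obstruction \cite{wall}, for which see \cite{ramzi} and \cite{luriewall}. Its proof rests on Thomason's
argument for dense triangulated subcategories \cite{thomason}, whose theorem is also the model for
Corollary~\ref{corclass}. We claim no novelty for the obstruction, and prove it in the form we need to keep
the paper self-contained. The soundness half of Theorem~\ref{thmcomplete} is essentially
\cite[Lemmas 2.11 and 3.28]{stenzel}.

\begin{notation}
We write ``$\infty$-category'' for $(\infty,1)$-category and $\cS$ for the $\infty$-category of spaces.
A base is a locally small, possibly large $\infty$-category $\cC$, and
$y\colon\cC\to\hat{\cC}=\mathrm{Fun}(\cC^{op},\cS)$ is its Yoneda embedding. Subcategories are full and
replete. We fix $0\leq n\leq\infty$. Dimensions of cells range over the natural numbers $\leq n$.
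\end{notation}

\section{Preliminaries on indexed $(\infty,n)$-category theory}\label{secpre}

In this section we recall comprehension and smallness, and introduce the invariants that appear in the main
theorem. We model $\cK$ by complete Segal $\Theta_n$-spaces; see \cite{rezk,bsp} for finite $n$ and
\cite{loubaton} for $n=\infty$. Here $\Theta_0$ is a point and $\Theta_1=\Delta$. We use only the following
standard facts.

\begin{itemize}
\item[(K1)] $\cK$ is a reflective subcategory of $\mathrm{Fun}(\Theta_n^{op},\cS)$ which contains the
representables and is closed under filtered colimits. By the Segal condition, each $\theta\in\Theta_n$ is a
globular sum $c_{i_0}\sqcup_{c_{j_1}}c_{i_1}\sqcup\dots\sqcup_{c_{j_r}}c_{i_r}$ along face inclusions. Thus
$\cK$ is presentable, and the cells are compact and jointly detect equivalences.
\item[(K2)] The boundaries of the cells satisfy $\partial c_0=\emptyset$ and
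$\partial c_{k+1}\simeq c_k\sqcup_{\partial c_k}c_k$. Every functor $c_j\to c_k$ is a degeneracy
$c_j\to c_i$ followed by a face inclusion $c_i\to c_k$. Identities count as both, and degeneracies have
sections.
\item[(K3)] By completeness, degeneracies are epimorphisms in $\cK$.
\item[(K4)] The $k$-fold categorical suspension of spaces is a functor $c_k[-]\colon\cS\to\cK_{/c_k}$ with
$c_k[\ast]=c_k$ and $c_k[\emptyset]=\partial c_k$. The space of lifts of $\psi\colon c_j\to c_k$ to $c_k[U]$
is naturally equivalent to $U$ if $\psi$ is a degeneracy, and is contractible otherwise.
\end{itemize}

A map $X\to Y$ in $\hat{\cC}$ is \emph{representable} if its pullback along every map $y(C)\to Y$ is a
representable presheaf. Representable maps are stable under composition and pullback.

\begin{definition}
A \emph{$\cC$-indexed $(\infty,n)$-category} is a functor $\cE\colon\cC^{op}\to\cK$. For $I\in\cK$ write
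$\cK(I,\cE)$ for the presheaf $C\mapsto\cK(I,\cE(C))$. Following \cite[Definition 3.4]{stenzel}, $\cE$ has
\emph{$G$-comprehension} for $G\colon I\to J$ if $G^{\ast}\colon\cK(J,\cE)\to\cK(I,\cE)$ is representable.
It has \emph{$S$-comprehension} if this holds for all $G$ in the class $S$. It is \emph{small} if
$\cK(\theta,\cE)$ is representable for all $\theta\in\Theta_n$.
\end{definition}

As $y$ is fully faithful, smallness means that $\cE\simeq\cC(-,X_{\bullet})$ for a complete Segal
$\Theta_n$-object $X$ in $\cC$. For $n=1$ this is the notion of \cite{stenzel}, see Proposition 5.14 there.
Let $\Cell$ be the set of all functors $\emptyset\to c_k$.

\begin{lemma}\label{lemmacell}
Over a base with finite products, $\cE$ has $(\emptyset\to J)$-comprehension if and only if $\cK(J,\cE)$ is
representable. Over a left exact base, $\cE$ is small if and only if it has $\Cell$-comprehension.
\end{lemma}
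\begin{proof}
Given finite products, a presheaf $X$ is representable if and only if all $y(C)\times X$ are. By (K1), each
$\cK(\theta,\cE)$ is a finite limit of presheaves $\cK(c_k,\cE)$.
\end{proof}

\begin{definition}
The subcategory $\cF\subset\cK$ of \emph{finite} objects is the closure of the cells under finite colimits.
A functor $I\to J$ is \emph{relatively finite} if it lies in the closure of the objects $I\to I\sqcup c_k$
under finite colimits in $\cK_{I/}$.
\end{definition}

Relatively finite functors are stable under cobase change. If $I$ is finite, then $I\to J$ is relatively
finite if and only if $J$ is finite. For the ``if'' direction, note that every object $B$ of $\cK_{I/}$ is a
pushout
\begin{equation}\label{eqpushout}
B\simeq I\sqcup_{I\sqcup I}(I\sqcup B)\quad\text{in }\cK_{I/}.
\end{equation}

\begin{lemma}\label{lemmaretracts}
Let $\cR$ be a subcategory of a finitely cocomplete $\infty$-category. If $\cR$ is closed under finite
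colimits, then so is the subcategory of retracts of objects of $\cR$.
\end{lemma}
\begin{proof}
It suffices to treat pushouts. Let $f_i\colon X_0\to X_i$, $i=1,2$, be a span, and choose
$s_i\colon X_i\to Y_i$ and $r_i\colon Y_i\to X_i$ with $Y_i\in\cR$ and $r_is_i\simeq1$ for $i=0,1,2$. The maps
$s_if_ir_0\colon Y_0\to Y_i$ form a span in $\cR$. The $s_i$ and the $r_i$ extend to maps of spans whose
composite is pointwise an equivalence. So the first span is a retract of the second, and the same holds for
their pushouts.
\end{proof}

\begin{lemma}\label{lemmaL}
The functor $c_k[-]$ has a left adjoint $L_k\colon\cK_{/c_k}\to\cS$ with the following properties.
\begin{enumerate}
\item For $\psi\colon c_j\to c_k$, the space $L_k(c_j,\psi)$ is contractible if $\psi$ is a degeneracy, and
is empty otherwise.
\item A functor $\varphi\colon B\to c_k$ has a section if and only if $L_k(B,\varphi)\neq\emptyset$. If it
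has none, it factors through $\partial c_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functors on $\cK_{/c_k}$ corepresented by the objects $c_j\to c_k$ preserve limits and filtered colimits,
and are jointly conservative. By (K4), the functor $c_k[-]$ therefore preserves limits and filtered colimits.
So it has a left adjoint \cite[Corollary 5.5.2.9]{htt}, and Part 1 restates (K4).

For Part 2, a section yields a map $\ast\simeq L_k(c_k,1)\to L_k(B,\varphi)$. If there is no section, then no
composite $c_j\to B\to c_k$ is a degeneracy. By (K4), the projection $B\times_{c_k}\partial c_k\to B$ is then
an equivalence on all spaces of cells, and hence an equivalence. Thus $\varphi$ factors through
$c_k[\emptyset]$, and $L_k(B,\varphi)$ is empty by adjunction.
\end{proof}

Note that $L_0$ is the classifying space functor. Let $G\colon I\to J$ be relatively finite and
$\varphi\colon J\to c_k$. The map $L_k(I,\varphi G)\to L_k(J,\varphi)$ has finite-dimensional total relative
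rational homology. This holds for $I\to I\sqcup c_j$ by Lemma~\ref{lemmaL}.1, and it is inherited by finite
colimits under $I$ by Mayer--Vietoris.

\begin{definition}
For relatively finite $G\colon I\to J$ and $\varphi\colon J\to c_k$ let
\[\chi_k(G,\varphi)=\sum_i(-1)^i\dim H_i\bigl(L_k(J,\varphi),L_k(I,\varphi G);\mathbb{Q}\bigr).\]
For $I=\emptyset$ we write $\chi_k(J,\varphi)$. If $S$ is a class of relatively finite functors, then
$d_k(S)\geq0$ is the generator of the subgroup of $\ZZ$ spanned by all $\chi_k(G,\varphi)$ with $G\in S$.
An arbitrary class $S$ is \emph{dense} if for every $k$ there are $G\colon I\to J$ in $S$ and
$\varphi\colon J\to c_k$ such that $\varphi$ has a section and $\varphi G$ has none.
\end{definition}

Since $L_k$ preserves colimits, $\chi_k$ is invariant under cobase change over $c_k$, and it is additive on
composites and on pushouts of finite objects over $c_k$.

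\section{A completeness theorem for comprehension schemes}\label{seccomplete}

In this section we translate entailment between schemes into a statement about colimits in $\cK$. Let $\DD$
be one of the following classes of diagram shapes: the finite discrete ones ($\mathrm{prod}$); the finite
ones ($\lex$); the finite ones together with the free coherent idempotent; the $\kappa$-small ones for an
uncountable regular $\kappa$; or all small ones. A \emph{$\DD$-base} is a base with limits of these shapes.
Limits and colimits of idempotents are their splittings \cite[Section 4.4.5]{htt}.

\begin{definition}
A class $S$ \emph{entails} $G$ over $\DD$-bases, written $S\vdash_{\DD}G$, if every indexed
$(\infty,n)$-category over a $\DD$-base which has $S$-comprehension has $G$-comprehension.

An \emph{$S$-attachment} is a cobase change $B\to B\sqcup_{I'}J'$ of a member $I'\to J'$ of $S$. For
$I\in\cK$, let $\cR_I^{\DD}(S)$ be the smallest subcategory of $\cK_{I/}$ which is closed under
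$\DD$-colimits and under passing from $B$ to the codomain of an $S$-attachment to $B$.
\end{definition}

The finite composites of $S$-attachments with domain $I$ are closed under finite coproducts in $\cK_{I/}$.
So they are exactly the objects of $\cR_I^{\mathrm{prod}}(S)$.

\begin{theorem}\label{thmcomplete}
For $G\colon I\to J$, we have $S\vdash_{\DD}G$ if and only if $G\in\cR_I^{\DD}(S)$.
\end{theorem}
\begin{proof}
Write $\cR=\cR_I^{\DD}(S)$. For soundness, let $\cE$ have $S$-comprehension over a $\DD$-base $\cC$, and fix
a map $y(C)\to\cK(I,\cE)$. The functor
\[\Phi\colon(\cK_{I/})^{op}\to\hat{\cC}_{/y(C)},\qquad\Phi(B)=\cK(B,\cE)\times_{\cK(I,\cE)}y(C),\]
takes colimits in $\cK_{I/}$ to limits. We show that $\Phi(B)$ is a representable presheaf for all
$B\in\cR$. This holds for $B=I$. If $B\to B'$ is an $S$-attachment, then $\Phi(B')\to\Phi(B)$ is a pullback
of a representable map, so the property passes from $B$ to $B'$. This settles the case
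$\DD=\mathrm{prod}$. In the other cases $\cC_{/C}$ has $\DD$-limits, and $\cC_{/C}\to\hat{\cC}_{/y(C)}$
preserves them. So the property is stable under $\DD$-colimits as well.

For completeness we construct a model. Let $\mathcal{A}=\cK_{I/}\times\mathrm{Set}$, and let
\[\cD=\{(B,P)\in\mathcal{A}\mid B\in\cR\text{ or }P\neq\emptyset\}.\]
This subcategory is closed under $\DD$-colimits. Indeed, if some set $P$ in a diagram is non-empty, then so
is the colimit of the sets, and otherwise all first components lie in $\cR$. Thus $\cC=\cD^{op}$ is a
$\DD$-base. Let $\cE\colon\cC^{op}=\cD\to\cK$ be the projection $(B,P)\mapsto B$.

Let $G'\colon I'\to J'$ be any functor. A map $y(B,P)\to\cK(I',\cE)$ is a functor $I'\to B$, and the pullback
of $(G')^{\ast}$ along it is the restriction to $\cD$ of
\begin{equation}\label{eqmodel}
\mathcal{A}\bigl((B\sqcup_{I'}J',P),-\bigr).
\end{equation}
If $G'\in S$, then $(B\sqcup_{I'}J',P)$ lies in $\cD$. So $\cE$ has $S$-comprehension.

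Now suppose that $\cE$ has $G$-comprehension. Apply (\ref{eqmodel}) to $G'=G$, the object $(I,\emptyset)$ and
the identity of $I$. We obtain $(B,P)\in\cD$ and a natural equivalence
$\mathcal{A}((J,\emptyset),-)\simeq\mathcal{A}((B,P),-)$ of functors on $\cD$. Evaluation at
$(c_0,\{0,1\})$ shows that there is only one function $P\to\{0,1\}$. So $P=\emptyset$, and hence $B\in\cR$.
Evaluation at the objects $(T,\{0\})$ gives $\cK_{I/}(J,T)\simeq\cK_{I/}(B,T)$, naturally in all
$T\in\cK_{I/}$. By the Yoneda lemma, $J\simeq B$ under $I$.
\end{proof}

\begin{corollary}\label{corsmallentails}
A functor $G\colon I\to J$ is entailed by smallness over left exact bases if and only if it is relatively
finite. It is entailed over idempotent complete left exact bases if and only if it is compact in $\cK_{I/}$,
and over bases with $\kappa$-small limits if and only if it is $\kappa$-compact in $\cK_{I/}$. Over complete
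bases every $G$ is entailed.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemmacell} and Theorem~\ref{thmcomplete} we have to compute $\cR_I^{\DD}(\Cell)$. This is the
closure of the objects $I\sqcup c_k$ under $\DD$-colimits in $\cK_{I/}$, which proves the first claim. These
objects are compact in $\cK_{I/}$ and jointly detect equivalences. So in the other three cases their closure
consists of the compact objects, the $\kappa$-compact objects and all objects, respectively
\cite[Proposition 5.3.5.11 and Lemma 5.4.2.4]{htt}.
\end{proof}

\section{A finiteness obstruction}\label{secwall}

This section is independent of the previous ones. For an essentially small $\infty$-category $\cD$ with finite
colimits, let $K_0(\cD)$ be the abelian group generated by the equivalence classes of objects, subject to
$[\emptyset]=0$ and $[B_1\sqcup_{B_0}B_2]=[B_1]+[B_2]-[B_0]$.

\begin{theorem}\label{thmwall}
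Let $\cD$ be essentially small, with finite colimits and a terminal object $\ast$. Let $\cR\subseteq\cD$ be
closed under finite colimits, and suppose that every object of $\cD$ is a retract of an object of $\cR$. Then
$\ast\in\cR$ if and only if $[\ast]$ lies in the subgroup of $K_0(\cD)$ generated by the objects of $\cR$.
\end{theorem}
\begin{proof}
Necessity is clear, so assume that $[\ast]$ lies in this subgroup. Let $\cD_{\ast}$ be the $\infty$-category
of pointed objects, with wedge $\vee$, suspension $\Sigma$, and free functor $B\mapsto B_+=B\sqcup\ast$. Its
pushouts are computed in $\cD$. As $\ast$ is a retract of an object of $\cR$, we can fix a pointed object $Y$
which lies in $\cR$. Put
\[\cT=\{Z\in\cD_{\ast}\mid Y\vee Z\in\cR\}.\]
This class contains the zero object, and it is closed under pushouts because $Y\vee-$ preserves them. In
particular it is closed under wedges and cofibres. We record two kinds of members.
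\begin{itemize}
\item[(a)] $\Sigma B_+\in\cT$ for $B\in\cR$. Indeed, the pushout of the constant map $B\sqcup B\to\ast\to Y$
and the codiagonal $B\sqcup B\to B$ is $Y\vee\Sigma B_+$.
\item[(b)] $Y\vee\Sigma Y\in\cT$. Indeed, the pushout of the two zero maps $Y\leftarrow Y\to Y$ is
$Y\vee\Sigma Y\vee Y$.
\end{itemize}

First, we construct an abelian group. Let $\cT'$ be the class of all $Z$ such that $Z\vee U\in\cT$ for some
$U$. It is closed under wedges. Identify $Z,Z'\in\cT'$ if $Z\vee T\simeq Z'\vee T'$ for some $T,T'\in\cT$.
The classes $\langle Z\rangle$ form an abelian group $M$ under $\vee$. If $\langle Z\rangle=0$, then
$Z\vee T\in\cT$ for some $T\in\cT$, and $Z$ is the cofibre of $T\to Z\vee T$. Hence $\langle Z\rangle=0$ if
and only if $Z\in\cT$.

Let $Z'\to Z\to Z''$ be a cofibre sequence with $Z',Z\in\cT'$. Choose $U$ with $Z'\vee U\in\cT$, and then $V$
with $Z\vee U\vee V\in\cT$. The cofibre of $Z'\vee U\to Z\vee U\vee V$ is $Z''\vee V$, which thus lies in
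$\cT$. So $Z''\in\cT'$, and
\begin{equation}\label{eqadditive}
\langle Z''\rangle=-\langle V\rangle=\langle Z\rangle+\langle U\rangle=\langle Z\rangle-\langle Z'\rangle.
\end{equation}

Second, we show that $\Sigma B_+\in\cT'$ for every $B\in\cD$. Choose $r\colon B'\to B$ with a section and
with $B'\in\cR$. As $r_+$ has a section, the map $B_+\to\mathrm{cofib}(r_+)$ is null. Its cofibre is
$\Sigma B'_+$, so $\Sigma B'_+\simeq\mathrm{cofib}(r_+)\vee\Sigma B_+$. This object lies in $\cT$ by (a).

The functor $B\mapsto\Sigma B_+$ preserves finite colimits, and parallel maps in a pushout square have
equivalent cofibres. By (\ref{eqadditive}), the assignment $[B]\mapsto\langle\Sigma B_+\rangle$ is therefore a
homomorphism $K_0(\cD)\to M$. It vanishes on $\cR$ by (a), and hence on $[\ast]$ by assumption. Thus
$\Sigma(\ast_+)\in\cT$.

Lastly, $Y$ is the cofibre of $\ast_+\to Y_+$. So $\Sigma Y$ is the cofibre of
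$\Sigma(\ast_+)\to\Sigma Y_+$, and lies in $\cT$. By (b), so does the cofibre $Y$ of
$\Sigma Y\to Y\vee\Sigma Y$. This means that $Y\vee Y\in\cR$. The pushout of the two projections
$Y\leftarrow Y\vee Y\to Y$ is the wedge of the pushouts of $Y\leftarrow Y\to\ast$ and
$\ast\leftarrow Y\to Y$, both of which are $\ast$. Hence $\ast\in\cR$.
\end{proof}

\section{Dense classes of comprehension schemes}\label{secdense}

We show that density amounts to smallness up to retracts, and then determine which finite schemes a dense
class of relatively finite functors entails.

\begin{lemma}\label{lemmadense}
Let $\DD\neq\mathrm{prod}$. A class $S$ is dense if and only if every cell is a retract of an object of
$\cR_{\emptyset}^{\DD}(S)$. In this case the same holds for every finite object.
\end{lemma}
\begin{proof}
Write $\cR=\cR_{\emptyset}^{\DD}(S)$. Suppose that $S$ is dense and that all cells of dimension less than $k$
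are retracts of objects of $\cR$. By (K2) and Lemma~\ref{lemmaretracts} there are $B\in\cR$ and maps
$s\colon\partial c_k\to B$, $r\colon B\to\partial c_k$ with $rs\simeq1$. Choose $G\colon I\to J$ and
$\varphi\colon J\to c_k$ as in the definition of density. By Lemma~\ref{lemmaL}.2, $\varphi G$ factors through
some $u\colon I\to\partial c_k$. The pushout $B\sqcup_IJ$ along $su$ lies in $\cR$. The maps $r$ and $\varphi$
induce a functor $B\sqcup_IJ\to c_k$, which has a section because $\varphi$ has one. This completes the
induction. The last claim follows from Lemma~\ref{lemmaretracts}.

Suppose instead that the density condition fails for $k$. Consider the objects $B$ such that
$L_k(B,\varphi)=\emptyset$ for all $\varphi\colon B\to c_k$. They are closed under colimits. They are also
closed under $S$-attachments: for $\varphi\colon B\sqcup_IJ\to c_k$, emptiness of $L_kB$ forces that of
$L_kI$, hence that of $L_kJ$ by assumption, and hence that of the pushout. So no functor from an object of
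$\cR$ to $c_k$ has a section.
\end{proof}

We write $U\otimes B$ for the tensor of $B\in\cK$ with a space $U$.

\begin{proposition}\label{propretract}
Let $\cC$ be left exact. Then $\cE$ has comprehension for some dense class if and only if every
$\cK(c_k,\cE)$ is a retract of a representable presheaf. Consequently, $\cC$ is idempotent complete if and
only if every dense class implies smallness over $\cC$.
\end{proposition}
\begin{proof}
The ``only if'' direction of the first claim follows from Lemma~\ref{lemmadense}, Theorem~\ref{thmcomplete}
and Lemma~\ref{lemmacell}. For the converse we use Mather's trick \cite{mather}. Let $s\colon X\to y(C)$ and
$r\colon y(C)\to X$ satisfy $rs\simeq1$. The equalizer of $1$ and $sr$ and the equalizer of $1$ and $rs$ are
both the pullback of $(1,r)\colon y(C)\to y(C)\times X$ and $(s,1)\colon X\to y(C)\times X$. The former is
representable and the latter is $X^{S^1}$. So $\cE$ has comprehension for the functors
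$\emptyset\to S^1\otimes c_k$. These form a dense set, since each projection $S^1\otimes c_k\to c_k$ has a
section.

The second claim follows from the first, because a presheaf $X$, regarded as an indexed $\infty$-groupoid,
satisfies $\cK(c_k,X)\simeq X$ for all $k$.
\end{proof}

\begin{definition}
For $X\in\cF$ let $A(X)=K_0(\cF_{/X})$. Postcomposition makes $A$ a functor from $\cF$ to abelian groups. For
$G\colon I\to J$ in $\cF$ put $w(G)=[J]-[I]\in A(J)$. For a class $S$ of relatively finite functors, let
$H_S\subseteq A$ be the subfunctor generated by the classes $w(B\to B')$ of all $S$-attachments with finite
domain $B$.
\end{definition}

The class of a cobase change of $G$ in $\cF$ is the image of $w(G)$. So if $S$ itself lies in $\cF$, then
$H_S$ is generated by the $w(G)$ with $G\in S$.

\begin{theorem}\label{thmentail}
Let $S$ be a dense class of relatively finite functors and let $G\colon I\to J$ be a functor in $\cF$. Then
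$S\vdash_{\lex}G$ if and only if $w(G)\in H_S(J)$.
\end{theorem}
\begin{proof}
Let $\cR=\cR_I^{\lex}(S)$. By Theorem~\ref{thmcomplete} we have to show that $G\in\cR$ if and only if
$w(G)\in H_S(J)$.

Consider the finite objects $B$ under $I$ with $w(I\to B)\in H_S(B)$. They include $I$. They are closed under
pushouts, by the relations in $K_0$. They are closed under $S$-attachments $B\to B'$, because $w(I\to B')$ is
the sum of $w(B\to B')$ and the image of $w(I\to B)$. So they include $\cR$. This proves necessity, and shows
that $\cR\subseteq\cF_{I/}$.

Conversely, suppose $w(G)\in H_S(J)$. The functor $I\sqcup-$ maps $\cR_{\emptyset}^{\lex}(S)$ into $\cR$. By
Lemma~\ref{lemmadense}, each $I\sqcup B$ with $B$ finite is therefore a retract of an object of $\cR$. By
(\ref{eqpushout}) and Lemma~\ref{lemmaretracts}, so is every object of $\cF_{I/}$. Hence
Theorem~\ref{thmwall} applies to $\cD=(\cF_{I/})_{/J}$ and the preimage $\cR'\subseteq\cD$ of $\cR$. Let
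$\lambda\colon K_0(\cD)\to M$ be the quotient by the objects of $\cR'$. We are left to show that $\lambda$
vanishes on the terminal object $J$.

Define a homomorphism $\mu\colon A(J)\to M$ by $\mu[B]=\lambda[I\sqcup B]$. As $I$ is initial in $\cD$, the
pushout (\ref{eqpushout}) gives
\begin{equation}\label{eqmu}
\lambda[B]=\mu[B]-\mu[I]\quad\text{for all }B\in\cD.
\end{equation}
In particular $\lambda[J]=\mu(w(G))$, so it suffices to see that $\mu$ vanishes on $H_S(J)$. Let $B\to B'$ be
an $S$-attachment with $B$ finite, and let a functor $B'\to J$ be given. Choose $Y\in\cR'$ with a section
$s\colon J\to Y$ of its structure map. Form the pushout $Y'=Y\sqcup_BB'$ over $J$ along the composite of
$B\to J$ and $s$. Then $Y\to Y'$ is an $S$-attachment, and so $Y'\in\cR'$. By (\ref{eqmu}),
\[\mu[B']-\mu[B]=\mu[Y']-\mu[Y]=\lambda[Y']-\lambda[Y]=0.\qedhere\]
\end{proof}

\begin{corollary}\label{corclass}
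The assignment $S\mapsto H_S$ induces a bijection between the dense sets of functors in $\cF$, up to mutual
entailment over left exact bases, and the subfunctors of $A$. It carries entailment to containment.
\end{corollary}
\begin{proof}
By Theorem~\ref{thmentail}, $S$ entails all members of $S'$ if and only if $H_{S'}\subseteq H_S$. It remains
to realize a given subfunctor $H$. Let $S$ consist of all $G\colon I\to J$ in $\cF$ with $w(G)\in H(J)$, so
that $H_S\subseteq H$.

For a finite pointed connected space $U$ and $B\in\cF$, a cell decomposition of $U$ shows that
$[U\otimes B]=\chi(U)[B]$ in $A(U\otimes B)$, where $B\to U\otimes B$ is given by the base point. Thus $S$
contains the functors $\emptyset\to S^1\otimes c_k$, and is dense. Now write a given $h\in H(X)$ as
$[B_1]-[B_2]$ with $B_i\in\cF_{/X}$. Let $G\colon X\to J$ be obtained by attaching
$B_1\to S^2\otimes B_1$ and $B_2\to S^1\otimes B_2$ to $X$. Then $w(G)=G_{\ast}h\in H(J)$, and so $G\in S$.
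The projections $S^i\otimes B\to B$ define a retraction $r$ of $G$. Hence
$h=r_{\ast}w(G)\in H_S(X)$.
\end{proof}

\section{Axiomatizations of smallness}\label{secsmall}

To apply Theorem~\ref{thmentail} to the functors $\emptyset\to c_k$, we need generators for $A(c_k)$. By
additivity, $\chi_k$ defines a homomorphism $A(c_k)\to\ZZ$, which sends the class $[c_k]$ of the identity
to $1$.

\begin{lemma}\label{lemmagenerators}
The kernel of $\chi_k\colon A(c_k)\to\ZZ$ is generated by the classes of the face inclusions $c_i\to c_k$
with $i<k$.
\end{lemma}
\begin{proof}
By induction on the construction of finite objects, $A(c_k)$ is generated by the classes of the functors
$c_j\to c_k$. Factor such a functor as $c_j\to c_i\to c_k$ by (K2). By (K3) we have
$c_i\sqcup_{c_j}c_i\simeq c_i$. Hence $2[c_i]-[c_j]=[c_i]$, that is, $[c_j]=[c_i]$. So $A(c_k)$ is generated
by $[c_k]$ and the proper faces. On the latter, $\chi_k$ vanishes by Lemma~\ref{lemmaL}.1.
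\end{proof}

\begin{theorem}\label{thmmain}
A class $S$ of functors between small $(\infty,n)$-categories axiomatizes smallness
\begin{enumerate}
\item over left exact bases if and only if its members are relatively finite, it is dense, and $d_k(S)=1$
for all $k\leq n$;
\item over idempotent complete left exact bases if and only if each member $I\to J$ is compact in
$\cK_{I/}$ and it is dense;
\item over bases with $\kappa$-small limits, for $\kappa$ uncountable and regular, if and only if each
member $I\to J$ is $\kappa$-compact in $\cK_{I/}$ and it is dense;
\item over complete bases if and only if it is dense.
\end{enumerate}
\end{theorem}
\begin{proof}
In each part, the condition on the individual members of $S$ says that smallness entails them
(Corollary~\ref{corsmallentails}). By Lemma~\ref{lemmacell} and Theorem~\ref{thmcomplete}, $S$ in turn implies
smallness if and only if $\cR_{\emptyset}^{\DD}(S)$ contains all cells. In Parts 2--4 this subcategory is
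closed under retracts, so the claims follow from Lemma~\ref{lemmadense}.

For Part 1, density is necessary by the same lemma. So let $S$ be a dense class of relatively finite functors.
By Theorem~\ref{thmentail}, $S$ implies smallness if and only if $[c_k]\in H_S(c_k)$ for all $k$. We claim
that
\begin{equation}\label{eqimage}
\chi_k\bigl(H_S(c_k)\bigr)=d_k(S)\ZZ.
\end{equation}
A generator of $H_S(c_k)$ is given by an attachment $B\to B\sqcup_IJ$ of some $G\in S$ to a finite $B$,
together with a functor $\psi\colon B\sqcup_IJ\to c_k$. Its image is $\chi_k(G,\psi|_J)$. Every pair
$(G,\varphi)$ occurs in this way, by attaching $G$ to $B=c_k$ along $\varphi G$. This proves (\ref{eqimage}).

If $[c_k]\in H_S(c_k)$, then $d_k(S)=1$ by (\ref{eqimage}). Conversely, suppose that all $d_k(S)=1$, and
assume inductively that $[c_i]\in H_S(c_i)$ for $i<k$. As $H_S$ is a subfunctor, $H_S(c_k)$ contains the
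classes of all proper faces, and so contains the kernel of $\chi_k$ by Lemma~\ref{lemmagenerators}. By
(\ref{eqimage}) it also maps onto $\ZZ$. Thus $H_S(c_k)=A(c_k)$.
\end{proof}

\begin{example}
The boundary inclusions $\partial c_k\to c_k$ satisfy the conditions of Part 1, as witnessed by the identities
$\varphi=1_{c_k}$. For $n=1$ this is \cite[Theorem 5.15]{stenzel}.
\end{example}

\begin{corollary}\label{corsingle}
Let $n$ be finite. An $(\infty,n)$-category indexed over a left exact base is small if and only if its
presheaf of $n$-cells is representable. For $n=\infty$, no finite set of schemes axiomatizes smallness over
left exact bases.
\end{corollary}
\begin{proof}
For finite $n$ let $S=\{\emptyset\to c_n\}$. The degeneracy $\varphi\colon c_n\to c_k$ has a section and
satisfies $\chi_k(c_n,\varphi)=1$. So Theorem~\ref{thmmain}.1 applies.

For $n=\infty$, a finite set $S$ of relatively finite functors is built from cells of dimension at most some
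$m$. For $k>m$ the functor $L_k$ is empty on these cells, so $d_k(S)=0$.
\end{proof}

\begin{remark}
For $n=1$ the corollary can be checked by hand. Put $X_m=\cK(\Delta^m,\cE)$ and suppose that $X_1$ is
representable. As $X_0\to X_1$ is a monomorphism, $X_2\simeq X_1\times_{X_0}X_1$ is a pullback of two
endomorphisms of $X_1$, and so is representable. The pullback of the two degeneracies $X_1\to X_2$ is $X_0$,
which is thus representable as well.
\end{remark}

\section{The case of $(\infty,1)$-categories}\label{secone}

In this section $n=1$, and we regard simplicial sets as presentations of $\infty$-categories. A \emph{finite
extension} is an inclusion $G\colon I\hookrightarrow J$ of simplicial sets such that the set $N(G)$ of
non-degenerate simplices of $J$ outside $I$ is finite. Given a simplicial map $\varphi\colon J\to\Delta^1$,
call a simplex of $J$ \emph{crossing} if $\varphi$ maps it onto $\Delta^1$.

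\begin{corollary}\label{corone}
A class $S$ of finite extensions axiomatizes smallness over left exact bases if and only if the following
conditions hold, where $G\colon I\hookrightarrow J$ ranges over $S$ and $\varphi$ over the simplicial maps
$J\to\Delta^1$.
\begin{enumerate}
\item For some $G$ we have $I=\emptyset\neq J$.
\item For some $(G,\varphi)$ there is a crossing edge in $J$, but none in $I$.
\item The integers $\sum_{\sigma\in N(G)}(-1)^{\dim\sigma}$ have greatest common divisor $1$.
\item The integers $\sum_{\sigma\in N(G)\text{ crossing}}(-1)^{\dim\sigma-1}$ have greatest common
divisor $1$.
\end{enumerate}
In particular, the question is decidable for finite sets of inclusions of finite simplicial sets.
\end{corollary}
\begin{proof}
A finite extension is a composite of cobase changes of the functors $\partial\Delta^m\to\Delta^m$, which lie
in $\cF$. It is relatively finite, because by Corollary~\ref{corsmallentails} such functors are closed under
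composition. Functors from $J$ to the poset $\Delta^1$ are the same as simplicial maps, and they have a
section exactly if there is a crossing edge. So Conditions 1 and 2 express density.

We claim that the sums in Conditions 3 and 4 are $\chi_0(G)$ and $\chi_1(G,\varphi)$. Both sides are additive
on composites and invariant under cobase change. By induction on dimension, it therefore suffices to compare
them for $\emptyset\to\Delta^m$. For $\chi_0$ both sides are $1$. If $\varphi$ is constant, both sides vanish
for $\chi_1$. Otherwise $\varphi$ has $a\geq1$ vertices over $0$ and $b\geq1$ vertices over $1$, and the sum
is
\[\sum_{i,j\geq1}\binom{a}{i}\binom{b}{j}(-1)^{i+j}=1.\]
The spine of $\Delta^m$ has exactly one crossing edge, so $L_1(\Delta^m,\varphi)$ is contractible and
$\chi_1=1$ as well. Now apply Theorem~\ref{thmmain}.1. Decidability holds since a finite $J$ has only finitely
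many maps to $\Delta^1$.
\end{proof}

\begin{examples}
All statements refer to left exact bases.
\begin{enumerate}
\item Each single scheme $\emptyset\to\Delta^m$ with $m\geq1$ axiomatizes smallness.
\item Local smallness together with $\emptyset\to J$ axiomatizes smallness for every non-empty finite
simplicial set $J$.
\item Let $Q$ be a finite quiver with $v$ vertices and $e$ edges. The scheme $\emptyset\to Q$ axiomatizes
smallness if and only if $v-e=\pm1$ and the sizes of the directed cuts of $Q$ have greatest common divisor
$1$. For the quivers $Q_r$ of the introduction we get $d_0=|2-r|$ and $d_1=r$. So $Q_r$ works alone only for
$r=1$, whereas $Q_2$ and $Q_3$ work together.
\item The pair $\Delta^0\to\partial\Delta^1$, $\partial\Delta^1\to\Delta^1$ has $d_0=d_1=1$ but is not dense.
The pair $\emptyset\to\Delta^0$, $\emptyset\to Q_2$ is dense and has $d_0=1$, but $d_1=2$.
\end{enumerate}
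\end{examples}

\begin{example}
The last failure has a concrete witness. Let $\cD\subset\cF$ consist of those $B$ for which
$\chi_1(B,\varphi)$ is even for all $\varphi\colon B\to\Delta^1$. It is closed under finite colimits and
contains $\Delta^0$ and $Q_2$. Regard the inclusion $\cE\colon\cD\to\cK$ as indexed over the left exact base
$\cD^{op}$. Its presheaves of objects and of parallel pairs of arrows are representable. Suppose its presheaf
of arrows were represented by $u\colon\Delta^1\to B$. Then $u$ would induce equivalences on maps into all
retracts of objects of $\cD$. These include $B$ and $\Delta^1$, so $u$ would be an equivalence. But
$\Delta^1\notin\cD$.
\end{example}

\section{Bases without finite limits}\label{secbases}

We return to general $n$, and ask how much of Theorem~\ref{thmmain} survives when the base has fewer limits.
The boundary schemes still imply smallness, but for $n\geq1$ no finite set of schemes is equivalent to it.

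\begin{proposition}\label{propbases}\mbox{}
\begin{enumerate}
\item Over a base with a terminal object, $(\partial c_k\to c_k)$-comprehension for all $k$ implies smallness.
\item A class $S$ axiomatizes smallness over bases with finite products if and only if it contains
$\emptyset\to\theta$ for every $\theta\in\Theta_n$, and all its members are of the form
$I\to I\sqcup\theta_1\sqcup\dots\sqcup\theta_r$ with $r\geq0$ and $\theta_i\in\Theta_n$, both up to
equivalence.
\item No class axiomatizes smallness over all bases with a terminal object.
\end{enumerate}
\end{proposition}
\begin{proof}
For Part 1, by (K2) the functors $\emptyset\to c_k$ and the face inclusions are composites of cobase changes
of boundary inclusions. By (K1), so is each $\emptyset\to\theta$. Thus $\cK(\theta,\cE)\to\ast$ is a
representable map with representable codomain.

For Part 2, smallness over such bases is comprehension for $T=\{\emptyset\to\theta\mid\theta\in\Theta_n\}$ by
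Lemma~\ref{lemmacell}. By Theorem~\ref{thmcomplete}, the functors entailed by $T$ are those of the stated
form. This shows that the conditions are sufficient and that the second is necessary. Suppose then that all
members of $S$ have this form and that $S\vdash_{\mathrm{prod}}(\emptyset\to\theta)$. Then
$\emptyset\to\theta$ is a finite composite of $S$-attachments, each of which adds finitely many objects of
$\Theta_n$ as summands. These objects have contractible classifying spaces by (K1), so exactly one summand is
added in total, and it is $\theta$. The member $I\to I\sqcup\theta$ of $S$ which adds it is attached along a
functor $I\to\emptyset$. Hence $I=\emptyset$.

For Part 3, such a class would contain $\emptyset\to c_0$ by Part 2. Let $\cC$ be the poset with a top element
and two further incomparable elements $a$ and $b$. The indexed $\infty$-groupoid $y(a)$ is small. It does not
have $(\emptyset\to c_0)$-comprehension, because $y(a)\times y(b)$ is empty and so is not representable.
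\end{proof}

\end{document}
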